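\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bH{\mathbb{H}}
\def\bL{\mathbb{L}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}

\begin{document}

\title{A Short Proof of the $L_p$-Estimates for the Stochastic Heat
Equation with Fractional Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this article, we give a short proof of Balan's theorem
on the existence, uniqueness and H\"older continuity of the solution
of $du=(\Delta u+f)dt+\sum_k g^k\delta\beta_t^k$ in Sobolev spaces
of exponent $p\geq 2$. Here $(\beta^k)_k$ are independent fractional
Brownian motions of index $H>1/2$, and the coefficients are random.
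We show that the indefinite Skorohod integral of $g$ has increments
of order $r^H$ in $L_p$, and we then solve the equation path by
path. The main estimate reduces to the convergence of
$\int_0^T r^{H-3/2}dr$. No Littlewood-Paley inequality is used.
\end{abstract}

\section{Introduction}

Krylov's theory \cite{krylov99} solves parabolic equations driven by
a sequence of Wiener processes in the Sobolev spaces $H_p^n(\bR^d)$,
$p\geq 2$. Its central estimate says that the stochastic convolution
has one more derivative than the coefficient of the noise. This
rests on a parabolic version of the Littlewood-Paley inequality
\cite{krylov94}.

Balan \cite{balan11} carried this theory over to the equation
\begin{equation}
\label{heat}
du(t,x)=(\Delta u(t,x)+f(t,x))dt+\sum_{k=1}^{\infty}g^k(t,x)
\delta\beta_t^k, \quad t\in[0,T],\ x\in\bR^d,
\end{equation}
in which the $\beta^k$ are independent fractional Brownian motions
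(fBm's) of index $H\in(1/2,1)$ and the integrals are Skorohod
integrals. The main theorem of \cite{balan11} states that if $f$,
$g$ and $u(0)$ have respectively $n-2$, $n-1$ and $n-2/p$
derivatives in $L_p$, and $g$ is Malliavin differentiable, then
there is exactly one solution with $n$ derivatives in $L_p$. This
solution obeys the corresponding norm estimate, and it is H\"older
continuous if $p>2$.

The proof in \cite{balan11} combines a maximal inequality for series
of Skorohod integrals with an extension of Krylov's inequality to
$L_{1/H}$-valued functions, obtained from the Fefferman-Stein
theorem. Yan and Yu \cite{yan-yu17} treated the fractional Laplacian
in Krylov's framework. Ji and Kim \cite{ji-kim25} considered
pseudo-differential operators and more general Gaussian noises,
again by means of a maximal inequality and a Banach space valued
Littlewood-Paley inequality.

The purpose of the present article is to prove Balan's theorem, with
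the same hypotheses and conclusions, from two simple facts. Let
$M_t=\sum_k\int_0^t g^k(s)\delta\beta_s^k$, with $M_t=0$ for $t<0$.
The first fact is the increment inequality
\begin{equation}
\label{intro-incr}
\left(E\int_0^T\|M_t-M_{t-r}\|_{H_p^{n-1}}^p dt\right)^{1/p}
\leq N r^H\|g\|,
\end{equation}
where $\|g\|$ is the norm used in \cite{balan11}. The second is the
formula
\begin{equation}
\label{formula}
w(t)=e^{T\Delta}M_t-\int_0^T\Delta e^{r\Delta}(M_t-M_{t-r})dr
\end{equation}
for the solution of $dw=\Delta w\,dt+dM$, $w(0)=0$. As an operator
from $H_p^{n-1}$ to $H_p^n$, $\Delta e^{r\Delta}$ has norm at most
$Nr^{-3/2}$. Since $r^{H-3/2}$ is integrable at $0$, the triangle
inequality gives the required bound for $w$. The Littlewood-Paley
inequalities, the stochastic Fubini theorem and the completeness of
the solution space are not needed, and no stochastic integral ever
contains the heat kernel.

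We rely on three classical results, all of which are also used in
\cite{balan11}: the embedding (\ref{HLS}), Meyer's inequality
(\ref{meyer}), and the $L_p$-theory of the deterministic heat
equation, which is the case $g=0$ of the theorem. For the H\"older
continuity we add the Garsia-Rodemich-Rumsey lemma, as in
\cite{krylov99} and \cite{balan11}.

The ingredients of our argument have several precedents. The
combination of (\ref{HLS}) and (\ref{meyer}) goes back to Al\`os and
Nualart \cite{alos-nualart03}, and its application to the whole
sequence $(\beta^k)_k$ to \cite{balan11}. Subtracting $M_t$ under
the integral in (\ref{formula}) is a standard device for analytic
semigroups (see \cite{sinestrari85}). Gubinelli, Lejay and Tindel
\cite{GLT06} exchange the H\"older regularity in time of a driving
path for regularity in space of the solution. Ondrej\'at and Veraar
\cite{ondrejat-veraar20} deduce the Besov regularity in time of It\^o
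convolutions from that of indefinite integrals. For deterministic
integrands, $L_p$-valued fractional convolutions are estimated by
(\ref{HLS}) and Minkowski's inequality in \cite{CMO18}. The point
here is to measure the increments of $M$ in $L_p$ with respect to
time. The hypothesis on $g$ gives H\"older exponents only up to
$H-1/p$, which may be less than $1/2$, whereas (\ref{intro-incr})
retains the full exponent $H$.

Section 2 collects the Malliavin calculus that we need, and Section
3 defines the spaces of coefficients. Inequality (\ref{intro-incr})
is proved in Section 4. Section 5 contains the proof of the main
theorem, followed by that of the H\"older continuity. The
deterministic facts are stated in the appendix.

Throughout, $H\in(1/2,1)$, $p\geq 2$ and $T>0$ are fixed, so that
$pH>1$. Unless stated otherwise, $N$ is a constant which depends only
on $d,p,H$ and $T$, and may change from line to line.

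\section{Malliavin Calculus for a Sequence of fBm's}

In this section, we fix the notation and prove the only moment
estimate of the article. Our general reference is \cite{nualart06}.

Let $\cH$ be the completion of the step functions on $[0,T]$ for the
inner product
$$\langle\phi,\psi\rangle_{\cH}=H(2H-1)\int_0^T\int_0^T
\phi(t)\psi(s)|t-s|^{2H-2}dsdt.$$
For any separable Hilbert space $V$, the Cauchy-Schwarz inequality in
$V$ and the Hardy-Littlewood-Sobolev inequality give (see
\cite{MMV01}, \cite{alos-nualart03})
\begin{equation}
\label{HLS}
\|\phi\|_{\cH\otimes V}\leq b_H\|\phi\|_{L_{1/H}([0,T];V)},
\end{equation}
with $b_H$ depending only on $H$. By H\"older's inequality, it
follows that
\begin{equation}
\label{HLS-local}
\|1_{(s,t]}\phi\|_{\cH\otimes V}^p\leq b_H^p(t-s)^{pH-1}
\int_s^t\|\phi(r)\|_V^p dr, \quad 0\leq s<t\leq T.
\end{equation}

Let $(\beta^k)_{k\geq 1}$ be independent fBm's of index $H$, with
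continuous paths, on a probability space $(\Omega,\cF,P)$. Each
$\beta^k$ extends to an isonormal process on $\cH$. We denote by
$\cS_k$ the class of variables
$F=\varphi(\beta^k(\phi_1),\ldots,\beta^k(\phi_l))$ with
$\varphi\in C_b^{\infty}(\bR^l)$ and $\phi_i\in\cH$, and by $D^k$ the
Malliavin derivative with respect to $\beta^k$. Its adjoint
$\delta^k$, the Skorohod integral, is a closed operator whose values
are centered and measurable with respect to $\beta^k$. We write
$\int_s^t h_r\delta\beta_r^k=\delta^k(1_{(s,t]}h)$. For $F\in\cS_k$
and $\phi\in\cH$,
\begin{equation}
\label{delta-simple}
\delta^k(F\phi)=F\beta^k(\phi)-\langle D^kF,\phi\rangle_{\cH}.
\end{equation}

Let $(e_k)_k$ be the standard basis of $l_2$. The relations
$B(\phi\otimes e_k)=\beta^k(\phi)$ define an isonormal process $B$ on
$\mathfrak{H}=\cH\otimes l_2$, with operators $D^B$ and $\delta^B$.
For $F\in\cS_k$ we have $D^BF=D^kF\otimes e_k$. Hence
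$\delta^B(F\phi\otimes e_k)=\delta^k(F\phi)$, by (\ref{delta-simple})
and the same formula for $B$. {\bf Meyer's inequality} (Proposition
1.5.4 of \cite{nualart06}) states that for any smooth cylindrical
$\mathfrak{H}$-valued variable $U$,
\begin{equation}
\label{meyer}
E|\delta^B(U)|^p\leq C_p\left(E\|U\|_{\mathfrak{H}}^p+
E\|D^BU\|_{\mathfrak{H}\otimes\mathfrak{H}}^p\right).
\end{equation}

We call a sequence $h=(h^k)_k$ of real processes {\bf elementary} if
only finitely many $h^k$ are non-zero, and each $h^k$ is a finite sum
of terms $F1_{(a,b]}$ with $F\in\cS_k$ and
$D^kF\in L_p(\Omega;L_{1/H}([0,T]))$. We set
$D_{\theta}h_r=(D^k_{\theta}h^k_r)_k$.

\begin{lemma}
\label{scalar}
If $h$ is elementary and $0\leq s<t\leq T$, then
$$E\Big|\sum_k\int_s^t h_r^k\delta\beta_r^k\Big|^p\leq
N(t-s)^{pH-1}E\int_s^t\Big[|h_r|_{l_2}^p+
\Big(\int_0^T|D_{\theta}h_r|_{l_2}^{1/H}d\theta\Big)^{pH}\Big]dr.$$
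\end{lemma}

\noindent {\bf Proof:} The sum on the left is $\delta^B(U)$, where
$U=\sum_k 1_{(s,t]}h^k\otimes e_k$. We have
$$\|U\|_{\mathfrak{H}}=\|1_{(s,t]}h\|_{\cH\otimes l_2}, \qquad
\|D^BU\|_{\mathfrak{H}\otimes\mathfrak{H}}^2=
\sum_k\|1_{(s,t]}D^kh^k\|_{\cH\otimes\cH}^2
=\|1_{(s,t]}Dh\|_{\cH\otimes\mathfrak{H}}^2,$$
where $Dh$ is viewed as the $\mathfrak{H}$-valued step function
$r\mapsto Dh_r$. Apply (\ref{meyer}), and then (\ref{HLS-local}) with
$V=l_2$ and with $V=\mathfrak{H}$. Finally, bound
$\|Dh_r\|_{\mathfrak{H}}$ by (\ref{HLS}) in the variable $\theta$.
$\Box$

\section{Stochastic Banach Spaces}

In this section, we recall the spaces of \cite{krylov99} and
\cite{balan11}.

Let $\Lambda=(1-\Delta)^{1/2}$. For $m\in\bR$, $H_p^m$ is the space
of distributions $v$ on $\bR^d$ with
$\|v\|_m:=\|\Lambda^m v\|_{L_p}<\infty$. This norm increases with
$m$, and $\|v_{xx}\|_{m-2}\leq N\|v\|_m$, where $v_{xx}$ is the
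matrix of second derivatives. We write $(v,\phi)$ for the action of
$v$ on $\phi\in C_0^{\infty}=C_0^{\infty}(\bR^d)$. For a sequence
$v=(v^k)_k$, we let
$\|v\|_m=\|\,|\Lambda^m v|_{l_2}\|_{L_p}$. We also let
$$\bH_p^m=L_p(\Omega\times[0,T];H_p^m).$$

Consider sequences $g=(g^k)_k$ in which $g^k$ is an $H_p^m$-valued
process, measurable and Malliavin differentiable with respect to
$\beta^k$. With $D_{\theta}g=(D_{\theta}^kg^k)_k$, set
$$\rho_g(r)=E\|g(r)\|_m^p+
E\Big(\int_0^T\|D_{\theta}g(r)\|_m^{1/H}d\theta\Big)^{pH}, \qquad
\|g\|_{\bL^m}^p=\int_0^T\rho_g(r)dr.$$
We call $g$ elementary if only finitely many $g^k$ are non-zero, and
each $g^k$ is a finite sum of terms $F1_{(a,b]}(t)\phi(x)$, with
$\phi\in C_0^{\infty}$ and $F$ as in Section 2. (The condition on
$D^kF$ just ensures that $\|g\|_{\bL^m}<\infty$.)

\begin{definition}
We write $g\in\widetilde{\bL}^m$ if there are elementary sequences
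$g_j$ such that $\|g_j-g\|_{\bL^m}\to 0$.
\end{definition}

In \cite{balan11}, this space is denoted by
$\widetilde{\bL}_H^{1,p}(H_p^m,l_2)$, and its norm by
$\|\cdot\|_{\bL_H^{1,p}(H_p^m,l_2)}$.

\section{The Increment Inequality}

We now construct the indefinite integral of $g$ as a continuous
$H_p^m$-valued process, and prove (\ref{intro-incr}).

\begin{proposition}
\label{prop-M}
Let $m\in\bR$ and $g\in\widetilde{\bL}^m$. There is a process $M$
with paths in $C([0,T],H_p^m)$ and $M_0=0$ such that:

a) for any $t\in[0,T]$ and $\phi\in C_0^{\infty}$,
$$(M_t,\phi)=\sum_{k=1}^{\infty}\int_0^t(g^k(s),\phi)\delta\beta_s^k
\quad \mbox{in} \ L_2(\Omega);$$

b) if we set $M_t=0$ for $t<0$, then for any $r>0$,
\begin{equation}
\label{M-bounds}
E\sup_{t\leq T}\|M_t\|_m^p\leq N\|g\|_{\bL^m}^p, \qquad
\|M-M_{\cdot-r}\|_{\bH_p^m}\leq Nr^H\|g\|_{\bL^m}.
\end{equation}
\end{proposition}

\noindent {\bf Proof:} {\em Case 1.} Suppose that $g$ is elementary,
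and let $M_t(x)=\sum_k\int_0^t g^k(s,x)\delta\beta_s^k$. This is a
finite combination of functions in $C_0^{\infty}$, with coefficients
which are continuous in $t$ by (\ref{delta-simple}). Part a) holds by
linearity.

We apply Lemma \ref{scalar} to $h_r=(\Lambda^m g(r))(x)$ and
integrate in $x$. Since $pH\geq 1$, Minkowski's inequality gives
$$\int_{\bR^d}\Big(\int_0^T|\Lambda^m D_{\theta}g(r)(x)|_{l_2}^{1/H}
d\theta\Big)^{pH}dx\leq
\Big(\int_0^T\|D_{\theta}g(r)\|_m^{1/H}d\theta\Big)^{pH}.$$
Therefore
\begin{equation}
\label{incr}
E\|M_t-M_s\|_m^p\leq N(t-s)^{pH-1}\int_s^t\rho_g(\tau)d\tau, \quad
0\leq s<t\leq T.
\end{equation}
Take $s=\max(t-r,0)$ and integrate in $t$. A given $\tau$ belongs to
$[s,t]$ only if $t\in[\tau,\tau+r]$, so the result is at most
$Nr^{pH}\|g\|_{\bL^m}^p$. This is the second bound in
(\ref{M-bounds}).

For the first bound, divide $[0,T]$ into $2^l$ equal intervals, and
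let $\xi_l$ be the largest $H_p^m$-norm of an increment of $M$ over
one of them. Summing (\ref{incr}) over these intervals, we get
$E\xi_l^p\leq N2^{-l(pH-1)}\|g\|_{\bL^m}^p$. By continuity and dyadic
expansion, $\sup_t\|M_t\|_m\leq\sum_{l\geq 0}\xi_l$. The series
converges geometrically in $L_p(\Omega)$, because $pH>1$.

{\em Case 2.} In general, take elementary $g_j\to g$, with integrals
$M^j$. By Case 1 and linearity, $M^j$ converges in
$L_p(\Omega;C([0,T],H_p^m))$ to a process $M$, which satisfies
(\ref{M-bounds}).

To prove a), fix $t$ and $\phi$, and let
$X_j^k=\int_0^t(g_j^k(s),\phi)\delta\beta_s^k$. Centered variables
which depend on different $\beta^k$ are orthogonal, so
$$\sum_k E|X_j^k-X_i^k|^2=E|(M_t^j-M_t^i,\phi)|^2\to 0
\quad \mbox{as} \ i,j\to\infty.$$
Hence $(X_j^k)_k$ converges in $l_2(L_2(\Omega))$ to some $(X^k)_k$.
By (\ref{HLS-local}), the integrands $1_{(0,t]}(g_j^k,\phi)$ converge
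to $1_{(0,t]}(g^k,\phi)$ in $L_2(\Omega;\cH)$. As $\delta^k$ is
closed, $X^k=\int_0^t(g^k(s),\phi)\delta\beta_s^k$. By orthogonality
again, $\sum_kX^k$ converges in $L_2(\Omega)$, and
$E|\sum_kX^k-(M_t^j,\phi)|^2=\sum_kE|X^k-X_j^k|^2\to 0$. This proves
a). $\Box$

\section{The Main Result}

We begin with the solution space of \cite{balan11}. As in that
article, a series of Skorohod integrals stands for its continuous
modification, which exists by Proposition \ref{prop-M}.

\begin{definition}
A distribution-valued process $u$ belongs to $\cH_{p,H}^n$ if
$u\in\bH_p^n$, $u(0)\in L_p(\Omega;H_p^{n-2/p})$, and there are
${\bf D}u\in\bH_p^{n-2}$ and ${\bf S}u\in\widetilde{\bL}^{n-1}$ such
that for each $\phi\in C_0^{\infty}$, with probability $1$,
\begin{equation}
\label{weak}
(u(t),\phi)=(u(0),\phi)+\int_0^t({\bf D}u(s),\phi)ds+
\sum_{k=1}^{\infty}\int_0^t(({\bf S}u)^k(s),\phi)\delta\beta_s^k
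\end{equation}
for all $t\in[0,T]$. We set
$$\|u\|_{\cH_{p,H}^n}=(E\|u(0)\|_{n-2/p}^p)^{1/p}+
\|u_{xx}\|_{\bH_p^{n-2}}+\|{\bf D}u\|_{\bH_p^{n-2}}+
\|{\bf S}u\|_{\bL^{n-1}}.$$
The process $u$ is a {\em solution} of (\ref{heat}) if (\ref{weak})
holds with ${\bf D}u=\Delta u+f$ and ${\bf S}u=g$.
\end{definition}

The norm is computed with the pair $({\bf D}u,{\bf S}u)$ appearing in
(\ref{weak}); we never need to know that $u$ determines this pair.
Let $M$ be the indefinite integral of ${\bf S}u$. Since a
distribution is determined by its values on a fixed countable family
of test functions, (\ref{weak}) is equivalent to the statement that,
with probability $1$,
\begin{equation}
\label{strong}
u(t)=u(0)+\int_0^t{\bf D}u(s)ds+M_t \quad \mbox{for all} \
t\in[0,T].
\end{equation}
In particular, $u\in C([0,T],H_p^{n-2})$ a.s.

The following is the main theorem of \cite{balan11} (Theorem 5.6 in
the arXiv version).

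\begin{theorem}
\label{main}
Let $p\geq 2$, $n\in\bR$, $f\in\bH_p^{n-2}$,
$g\in\widetilde{\bL}^{n-1}$ and $u_0\in L_p(\Omega,\cF;H_p^{n-2/p})$.
Then (\ref{heat}) has exactly one solution $u\in\cH_{p,H}^n$ with
$u(0)=u_0$, and
\begin{equation}
\label{main-est}
\|u\|_{\cH_{p,H}^n}\leq N\left\{\|f\|_{\bH_p^{n-2}}+
\|g\|_{\bL^{n-1}}+(E\|u_0\|_{n-2/p}^p)^{1/p}\right\},
\end{equation}
where $N$ depends only on $d,p,H$ and $T$.
\end{theorem}

\noindent {\bf Proof:} Let $M$ be the indefinite integral of $g$,
given by Proposition \ref{prop-M} with $m=n-1$.

{\em Step 1. The noise term.} For each $\omega$, define
$$z(t)=\int_0^t e^{(t-s)\Delta}\Delta M_s\,ds, \qquad w(t)=M_t+z(t).$$
Since $\Delta M$ is continuous in $H_p^{n-3}$, so are $z$ and $w$.
Writing $e^{(t-s)\Delta}=1+\int_s^t\Delta e^{(r-s)\Delta}dr$ and
using Fubini's theorem in $H_p^{n-5}$, we find
$z(t)=\int_0^t(\Delta M_r+\Delta z(r))dr$, that is,
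\begin{equation}
\label{eq-w}
w(t)=\int_0^t\Delta w(r)dr+M_t, \quad t\in[0,T].
\end{equation}
As $M$ vanishes at negative times, we have in $H_p^{n-3}$
$$z(t)=\int_0^T\Delta e^{r\Delta}M_{t-r}\,dr, \qquad
M_t=e^{T\Delta}M_t-\int_0^T\Delta e^{r\Delta}M_t\,dr.$$
Adding these identities gives formula (\ref{formula}). By
(\ref{smoothing}), for $0<r\leq T$ and $v\in H_p^{n-1}$,
$$\|e^{T\Delta}v\|_n\leq N\|v\|_{n-1}, \qquad
\|\Delta e^{r\Delta}v\|_n\leq Nr^{-3/2}\|v\|_{n-1}.$$
Minkowski's inequality and (\ref{M-bounds}) now yield
\begin{align}
\nonumber
\|w\|_{\bH_p^n}&\leq N\|M\|_{\bH_p^{n-1}}+
N\int_0^T r^{-3/2}\|M-M_{\cdot-r}\|_{\bH_p^{n-1}}dr\\
\label{est-w}
&\leq N\Big(1+\int_0^T r^{H-3/2}dr\Big)\|g\|_{\bL^{n-1}}.
\end{align}
The last integral is finite because $H>1/2$. In particular, the
integral in (\ref{formula}) converges in $H_p^n$ for almost all
$(\omega,t)$, and $w\in\bH_p^n$.

{\em Step 2. Existence.} For almost every $\omega$, Theorem
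\ref{deterministic} provides the solution $v$ of
$v(t)=u_0+\int_0^t(\Delta v+f)ds$. It is measurable in $\omega$,
being a bounded linear function of $(u_0,f)$, and
$$\|v\|_{\bH_p^n}\leq N\left\{\|f\|_{\bH_p^{n-2}}+
(E\|u_0\|_{n-2/p}^p)^{1/p}\right\}.$$
By (\ref{eq-w}), the process $u=v+w\in\bH_p^n$ satisfies
(\ref{strong}) with $u(0)=u_0$, ${\bf D}u=\Delta u+f$ and
${\bf S}u=g$. Estimate (\ref{main-est}) follows from the bounds for
$v$ and $w$, since
$$\|u_{xx}\|_{\bH_p^{n-2}}+\|\Delta u+f\|_{\bH_p^{n-2}}\leq
N\|u\|_{\bH_p^n}+\|f\|_{\bH_p^{n-2}}.$$

{\em Step 3. Uniqueness.} Let $y$ be the difference of two solutions.
By (\ref{strong}), with probability $1$, $y$ lies in
$L_p([0,T];H_p^n)\cap C([0,T],H_p^{n-2})$ and
$y(t)=\int_0^t\Delta y(s)ds$ for all $t$. By Theorem
\ref{deterministic}, $y=0$. $\Box$

\begin{remark}
{\rm Step 1 gives more than is required. For $0\leq a<2H$, the
operator $\Delta e^{r\Delta}$ maps $H_p^{n-1}$ to $H_p^{n-1+a}$ with
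norm at most $Nr^{-1-a/2}$, and $r^{H-1-a/2}$ is integrable at $0$.
Hence $\|w\|_{\bH_p^{n-1+a}}\leq N\|g\|_{\bL^{n-1}}$, with $N$
depending also on $a$. Thus, for $H>1/2$, the gain of one derivative
is not an endpoint estimate, which explains why the triangle
inequality suffices. For $H=1/2$ the integral in (\ref{est-w})
diverges, and the argument does not apply.}
\end{remark}

It remains to recover the path properties of the solution (Theorems
5.5(a) and 5.7 in the arXiv version of \cite{balan11}). They hold for
every element of $\cH_{p,H}^n$.

\begin{theorem}
Let $p\geq 2$, $n\in\bR$ and $u\in\cH_{p,H}^n$.

a) We have $u\in C([0,T],H_p^{n-2})$ a.s., and
$$E\sup_{t\leq T}\|u(t)\|_{n-2}^p+\|u\|_{\bH_p^n}^p\leq
N\|u\|_{\cH_{p,H}^n}^p.$$

b) If $1/p<\alpha<\gamma\leq 1/2$, then
$u\in C^{\alpha-1/p}([0,T],H_p^{n-2\gamma})$ a.s., and
\begin{align*}
E\|u(t)-u(s)\|_{n-2\gamma}^p&\leq
N_1(t-s)^{\gamma p-1}\|u\|_{\cH_{p,H}^n}^p, \quad 0\leq s<t\leq T,\\
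E\|u\|_{C^{\alpha-1/p}([0,T],H_p^{n-2\gamma})}^p&\leq
N_2\|u\|_{\cH_{p,H}^n}^p,
\end{align*}
where $N_1=N_1(d,p,H,T,\gamma)$ and $N_2=N_2(d,p,H,T,\gamma,\alpha)$.
\end{theorem}

\noindent {\bf Proof:} a) The continuity and the bound for the
supremum follow from (\ref{strong}) and (\ref{M-bounds}). For the
second term, use $\|u\|_n\leq\|u\|_{n-2}+\|\Delta u\|_{n-2}$.

b) In this part, $N$ may depend on $\alpha$ and $\gamma$. Let
$0<r<T$, $0\leq\tau\leq T-r$ and $y=u(\tau+r)-u(\tau)$. By
(\ref{strong}),
$$y=(1-e^{r\Delta})y+e^{r\Delta}\int_{\tau}^{\tau+r}{\bf D}u(s)ds+
e^{r\Delta}(M_{\tau+r}-M_{\tau}).$$
By Lemma \ref{semigroup}, for almost all $(\omega,\tau)$,
$$\|y\|_{n-2\gamma}\leq Nr^{\gamma}\Big(\|y\|_n+
\frac1r\int_{\tau}^{\tau+r}\|{\bf D}u(s)\|_{n-2}ds+
r^{-1/2}\|M_{\tau+r}-M_{\tau}\|_{n-1}\Big).$$
The three terms in parentheses have norm at most
$N\|u\|_{\cH_{p,H}^n}$ in $L_p(\Omega\times[0,T-r])$, respectively by
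a), by Jensen's inequality, and by (\ref{M-bounds}) with $H>1/2$.
Consequently, the variable
$$Z(s,t)=\int_0^{t-s}\frac{dr}{r^{1+\alpha p}}\int_s^{t-r}
\|u(\tau+r)-u(\tau)\|_{n-2\gamma}^p d\tau$$
satisfies
\begin{equation}
\label{EZ}
EZ(s,t)\leq N(t-s)^{(\gamma-\alpha)p}\|u\|_{\cH_{p,H}^n}^p.
\end{equation}
Fix $\omega$ such that (\ref{strong}) holds and $Z(0,T)<\infty$.
Apply Lemma \ref{GRR} to the continuous function $(u(\cdot),\phi)$,
and take the supremum over all $\phi\in C_0^{\infty}$ in the unit
ball of $H_{p/(p-1)}^{2\gamma-n}$. By duality,
$u(t)-u(s)\in H_p^{n-2\gamma}$ and
$$\|u(t)-u(s)\|_{n-2\gamma}^p\leq N(t-s)^{\alpha p-1}Z(s,t) \quad
\mbox{for all} \ 0\leq s<t\leq T.$$
The first inequality follows from (\ref{EZ}) with
$\alpha=(\gamma+1/p)/2$. The second follows from (\ref{EZ}), together
with $Z(s,t)\leq Z(0,T)$ and
$\|u(0)\|_{n-2\gamma}\leq\|u(0)\|_{n-2/p}$. $\Box$

\vspace{3mm}

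If $n-2\gamma-d/p>0$, part b) and the Sobolev embedding show that $u$
is H\"older continuous in space as well.

\appendix

\section{The Deterministic Heat Equation}

We first recall the smoothing properties of the heat semigroup. They
are standard, and we include the short proof.

\begin{lemma}
\label{semigroup}
For $m\in\bR$, $0<r\leq T$ and $N=N(d,a,T)$,
\begin{align}
\label{smoothing}
\|e^{r\Delta}v\|_{m+a}&\leq Nr^{-a/2}\|v\|_m, \quad a\geq 0,\\
\label{approx}
\|(1-e^{r\Delta})v\|_{m-a}&\leq Nr^{a/2}\|v\|_m, \quad 0<a\leq 2.
\end{align}
\end{lemma}

\noindent {\bf Proof:} All the operators commute with $\Lambda^m$, so
we may take $m=0$. By scaling, the heat kernel $K_r$ satisfies
$\|\Delta^jK_r\|_{L_1}=c_jr^{-j}$ for integers $j\geq 0$. Hence
$\Lambda^{2j}e^{r\Delta}$ has norm at most $N(1+r^{-j})$ on $L_p$ for
all $r>0$, which covers $a=0$. For $a>0$, choose an integer $j$ with
$b=j-a/2>0$. Then
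$$\Lambda^ae^{r\Delta}=\frac{1}{\Gamma(b)}\int_0^{\infty}
s^{b-1}e^{-s}\Lambda^{2j}e^{(r+s)\Delta}ds$$
has norm at most
$N+N\int_0^{\infty}s^{b-1}(r+s)^{-j}ds\leq Nr^{-a/2}$. For
(\ref{approx}), write
$(1-e^{r\Delta})v=-\int_0^r\Delta e^{s\Delta}v\,ds$ and apply
(\ref{smoothing}) with $2-a$ in place of $a$. $\Box$

\vspace{3mm}

The next result is the classical $L_p$-estimate for the heat
equation. For $n=2$ it is Theorem 2.1 of \cite{krylov99}, and the
general case follows by applying $\Lambda^{n-2}$.

\begin{theorem}
\label{deterministic}
Let $p\geq 2$, $n\in\bR$, $v_0\in H_p^{n-2/p}$ and
$f\in L_p([0,T];H_p^{n-2})$. There is a unique
$v\in L_p([0,T];H_p^n)\cap C([0,T],H_p^{n-2})$ such that
$v(t)=v_0+\int_0^t(\Delta v+f)ds$ for all $t\in[0,T]$. Moreover,
$$\|v\|_{L_p([0,T];H_p^n)}\leq N(d,p,T)\left(
\|f\|_{L_p([0,T];H_p^{n-2})}+\|v_0\|_{n-2/p}\right).$$
\end{theorem}

Finally, we state the case of the Garsia-Rodemich-Rumsey lemma which
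was used above (see \cite{GRR70}, or Lemma 7.4 of \cite{krylov99}).

\begin{lemma}
\label{GRR}
If $1/p<\alpha<1$ and $y:[s,t]\to\bR$ is continuous, then
$$|y(t)-y(s)|^p\leq N(\alpha,p)(t-s)^{\alpha p-1}\int_0^{t-s}
\frac{dr}{r^{1+\alpha p}}\int_s^{t-r}|y(\tau+r)-y(\tau)|^pd\tau.$$
\end{lemma}

\end{document}
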